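\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Convergence of delayed pulse coupled oscillators from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and complete proof of the theorem of Nishimura and Friedman that oscillators with strong type II phase response curves synchronize exactly, despite delays, on time varying directed graphs. If each phase is counted as zero until its oscillator fires, then all pulses obey one rule, and the theorem reduces to one inequality along an edge. We also show that the published convergence time needs two corrections, and that the corrected bound is nearly attained.
\end{abstract}

\maketitle

Pulse coupled oscillators (PCOs) are a standard model of how pacemaker cells and fireflies come to keep a common time \cite{Peskin,MS}, and the same mechanism can align the clocks of a wireless network \cite{Hong}. Exact results are scarce once the pulses are delayed and the network is irregular. Nishimura and Friedman \cite{NF11} obtained one for a class of phase response curves (PRCs) that inhibit early in the cycle and excite late. From an explicit range of initial phases such oscillators synchronize in finite time, even if the graph is directed and keeps changing. Their theorem underlies the probabilistic guarantees of \cite{NF12}, where it is quoted without a new proof. Other convergence theorems with delays concern systems with random pulse emission \cite{K12,K17} or adjustable frequencies \cite{N15}.

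The closest argument we know is the outline in \cite{NF11} itself (we have not been able to consult the thesis \cite{Thesis}). It has two stages. The first shows that the range of phases does not grow, treating the leading oscillator and then the others. The second shows that a lag passes from an oscillator to its successors, with cases according to the successor's phase. Each stage leaves a case to the reader. We replace both stages by one inequality, proved by following one pulse, with no cases on the phase of the receiver. From \cite{NF11} we keep the period map, the observation that each oscillator fires once in a short window, and the plan of following the slowest oscillator through the graph, which is also the usual argument for max-consensus \cite{MDG,SJ}. The added ingredient is an auxiliary phase on which excitation has no effect. It rises with time and is cut down by pulses, with a floor at zero, much as in Lindley's recursion for a queue \cite{Lindley}. No outside result is used in the proof.

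We first fix the model. Each oscillator $i$ in a finite set $V$ has a phase $\phi_i(t)$ that grows at unit speed. On reaching $1$ it fires and restarts at $0$. After a delay $\tau\in(0,1/2)$ the pulse reaches its successors in a directed graph, which may have self loops. A pulse along the edge $j\to i$ moves the phase of $i$ from $x$ to $x+f_{ji}(x)$, truncated to $[0,1]$; if the result is $1$, then $i$ fires at once. Simultaneous events are handled one at a time in any order. The state at a given time is recorded after all events at that time, so its phases lie in $[0,1)$. We write $\phi^+$ and $\phi^-$ for the largest and smallest phase, and $\rho=\phi^+-\phi^-$ for the range.

Time is divided into \emph{rounds}, the $k$th being the interval $((k-1)(1+\tau),k(1+\tau)]$. During it the graph is $G_k$, with successor map $S_k$. (Every pulse will turn out to be sent and received in the same round.) The rounds $l,\dots,l+d-1$ form a \emph{connecting block} if
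\[
S_{l+d-1}(\cdots S_{l+1}(S_l(v))\cdots)=V\quad\text{for all }v\in V,
\]
that is, if any node can reach any node by a walk that takes one step in each of these rounds. For a fixed strongly connected aperiodic graph, every sufficiently long block is connecting.

As a guide, consider the strong resetting curve, which sends all phases up to some $B_0$ to zero and leaves the others alone. Let $H$ be the map that advances the phases by one round. Near synchrony, Ref.~\cite{NF11} finds $H(\phi)_i=\min(\phi_i+\tau,\min_{j\to i}\phi_j)$. Thus $H(\phi)_i\le\phi_j$ along every edge, and the smallest phase spreads. For more general curves this inequality can fail, since the sender may be pushed to fire early and its pulse may be too weak to reset the receiver. We will see that it survives if the right side is not allowed to drop more than a fixed distance below $\phi^+$.

The curves in question are called strong type II (S2). For constants $\kappa>0$ and $B_0\le B_1<1$, they satisfy
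\begin{equation}\label{S2}
\begin{aligned}
f_{ji}(x)&\le-\min(x,\tau+\kappa) &&\text{for } 0\le x\le B_0,\\
f_{ji}(x)&\ge 0 &&\text{for } x>B_1 .
\end{aligned}
\end{equation}
The first line combines, as in \cite{NF12}, the reset zone and the inhibitory zone of \cite{NF11}. It says that a pulse takes a phase $x\le B_0$ to at most $\max(0,x-\tau-\kappa)$. Put
\[
\epsilon=\min(\tau,\kappa),\qquad \rho_0=\min(B_0-\tau,\,1-B_1+\tau).
\]

The main result is the following. \emph{Suppose that all the PRCs are S2, that every node has a predecessor in every $G_k$, and that at time $0$ no pulse is in transit and $\rho<\rho_0$. Once $\lceil\rho/\epsilon\rceil$ disjoint connecting blocks have been completed, all phases are equal, and they remain equal. In particular, if for some $d$ a connecting block of length $d$ starts at infinitely many $l$, the system synchronizes in finite time. If one starts at every $l$, the system is synchronized by time}
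\begin{equation}\label{time}
t^*=(1+\tau)\,d\,\lceil\rho/\epsilon\rceil .
\end{equation}

This is the theorem of \cite{NF11}, with two points made precise. The hypothesis ``no isolated nodes'' must mean, on a directed graph, that each node has a predecessor: in a synchronized network, a node that alone hears nothing for a round gains $\tau$ on the rest. Also, the time is printed there as $\rho d/\epsilon$. That expression is false as it stands, as we show after the proof. Equation~(\ref{time}) is the bound that matches the rate asserted in the argument of \cite{NF11}, a reduction of the range by $\epsilon$ in time $d(1+\tau)$.

The proof rests on a claim about one round. \emph{If a round starts with no pulse in transit and with phases $\phi_i$ of range $\rho<\rho_0$, then it ends with no pulse in transit, and for every edge $j\to i$ of its graph}
\begin{equation}\label{key}
\phi^-\le H(\phi)_i\le\max(\phi_j,\ \phi^+-\epsilon).
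\end{equation}
To prove the claim, start the clock at the beginning of the round. Phases without a time argument refer to that moment. Let $a=1-\phi^+$ and $b=1-\phi^-$, so that $0<a\le b\le1$ and $b-a=\rho$.

First, nothing fires before time $a$, so no pulse arrives before $a+\tau$. From then on, an oscillator that has not yet fired has phase at least $\phi^-+a+\tau=1-\rho+\tau>B_1$, and pulses cannot set it back. Hence the first firing time $\lambda_j$ of each oscillator $j$ satisfies
\begin{equation}\label{fire}
a\le\min(1-\phi_j,\ a+\tau)\le\lambda_j\le b .
\end{equation}

Next, let $\psi_i(t)$ be $0$ until $i$ first fires, and $\phi_i(t)$ afterwards. This quantity is zero up to time $a$, does not jump at the firing, and grows at rate at most $1$ between pulses. As long as $\psi_i\le B_0$, \emph{every} pulse acts on it by
\begin{equation}\label{rule}
\psi_i^{\rm new}\le\max(0,\ \psi_i-\tau-\kappa).
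\end{equation}
After the firing this is (\ref{S2}), and before it both sides are zero. Such pulses never raise $\psi_i$. Since $b+\tau-a=\rho+\tau<B_0$, induction over the pulses gives
\begin{equation}\label{cap}
\psi_i(t)\le t-a<B_0\qquad(a\le t\le b+\tau).
\end{equation}
So by time $b+\tau$ each oscillator has fired exactly once, and by (\ref{fire}) all pulses have been delivered.

Now take an edge $j\to i$. Its pulse arrives at time $\lambda_j+\tau$, and by (\ref{rule}) and (\ref{cap}) it leaves $\psi_i\le\max(0,\lambda_j-a-\kappa)$. The other pulses of the round cannot raise $\psi_i$. If $i$ runs freely after time $b+\tau$, its phase $h_i$ at time $1+\tau$ therefore satisfies
\begin{align*}
h_i&\le 1-\lambda_j+\max(0,\ \lambda_j-a-\kappa)\\
&=\max(1-\lambda_j,\ \phi^+-\kappa)\\
&\le\max(\phi_j,\ \phi^+-\tau,\ \phi^+-\kappa),
\end{align*}
where the last step is (\ref{fire}). Also $h_i=\psi_i(b+\tau)+1-b\ge\phi^-$. Every node has a predecessor, so all the $h_i$ are at most $\phi^+<1$. Thus no oscillator fires again in the round, the motion after $b+\tau$ is indeed free, and $H(\phi)_i=h_i$. This proves the claim.

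The theorem follows by applying (\ref{key}) along a walk. By (\ref{key}), from round to round $\phi^-$ never decreases and $\phi^+$ never increases, so the claim applies to every round. Take a connecting block, let $\phi^\pm$ and $\rho$ be the values at its start, and put $c=\max(\phi^-,\phi^+-\epsilon)$. Any node is the end of a walk $v_0\to v_1\to\dots\to v_d$ through the block, where $v_0$ starts with phase $\phi^-\le c$. By (\ref{key}) and induction on $m$, the phase of $v_m$ after $m$ rounds is at most $c$. So the block ends with all phases in $[\phi^-,c]$, and with range at most $\max(0,\rho-\epsilon)$. After $\lceil\rho/\epsilon\rceil$ disjoint blocks the range is zero. In each later round all oscillators fire together and are all reset to $0$ a time $\tau$ afterwards, so their phases agree at all times. This completes the proof.

The bound (\ref{time}) leaves little room for improvement. Take two oscillators with $\phi_1>\phi_2$, let $\kappa\le\tau$, and let $f(x)=-\min(x,\tau+\kappa)$ for $x\le B_0$ and $f(x)=0$ otherwise. Fix an integer $p\ge1$. Every $G_k$ contains $1\to2$ and $2\to2$. The only edge into node $1$ is $2\to1$ when $p$ divides $k$, and $1\to1$ when it does not. Any $d=p+1$ consecutive rounds are connecting: a walk can step to node $2$, wait there for a round divisible by $p$, and then step to either node and stay on it.

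In this example no firing is advanced. An oscillator with a self loop is reset by its own pulse, which is the last it hears, so it ends the round with the phase it started with. When the edge $2\to1$ is present, its pulse finds oscillator $1$ at phase $\rho+\tau$ and leaves it at $\max(0,\rho-\kappa)$, just as oscillator $2$ is reset to $0$. The range therefore drops by $\kappa=\epsilon$, or to zero, in rounds $p,2p,\dots$, and is unchanged in the others. Synchronization takes exactly
\[
(d-1)\lceil\rho/\epsilon\rceil
\]
rounds, against the $d\lceil\rho/\epsilon\rceil$ allowed by (\ref{time}).

Both corrections to the printed time $\rho d/\epsilon$ are thus needed. The ceiling is needed because that expression tends to zero with $\rho$, while no pulse arrives before time $\tau$. The factor $1+\tau$ is needed even when $\rho/\epsilon$ is an integer. With $\tau=\kappa=0.1$, $B_0=B_1=0.6$, $\rho=0.4$ and $p=20$, the printed time is $84$, yet the phases still differ after $79$ rounds, at time $86.9$.

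The proof also shows which features of the model are inessential. It uses (\ref{S2}) one pulse at a time, so the response may change from pulse to pulse, even adversarially, within those limits. The connecting blocks may have different and unbounded lengths. The two constants in $\epsilon$ each enter at one place: $\tau$ bounds how early a sender can be made to fire, in (\ref{fire}), and $\kappa$ is the inhibition left over after the delay is paid for, in (\ref{rule}).

To summarize, counting phases only from the moment of firing puts excitatory and inhibitory pulses under one rule. That rule gives the edge inequality (\ref{key}), which contains both the invariance of the range and its contraction. The convergence theorem for S2 oscillators follows on the whole range $\rho<\rho_0$, for changing directed graphs, with a time bound that is sharp up to replacing $d$ by $d-1$.

\end{document}
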